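\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calJ}{{\mathcal J}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\calY}{{\mathcal Y}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
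\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Hyperelliptic curves over fields of large degree]{Most hyperelliptic curves over a number field of large degree have no rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is expected that almost all hyperelliptic curves of a given genus $g \ge 2$ over a number field $k$ have no rational points. Work of Bhargava and his collaborators establishes this in the limit $g \to \infty$. We prove it for each fixed genus in the limit $[k:\Q] \to \infty$, with no other hypothesis on $k$. Among the everywhere locally solvable curves, the proportion with a rational point is at most $2\exp(-cg[k:\Q])$ for an absolute constant $c>0$. We also show that, in the same limit, almost all of these curves have no point of any odd degree less than $g$, and that almost all curves with a marked Weierstrass point have only the obvious points of degree less than $g$. As an example, more than $99.999\%$ of the everywhere locally solvable genus $2$ curves over $\Q(\zeta_{64})$ are counterexamples to the Hasse principle.
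\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be a number field and $X/k$ a hyperelliptic curve of genus $g \ge 2$ with Jacobian $J$. A point of odd degree on $X$ determines a rational point on the torsor $J^1$ of divisor classes of degree $1$, and hence an element of the finite Selmer set $\Sel^2(J^1/k)$. If the point is rational, then at every place $v$ this element comes from $X(k_v)$. A {\em two-cover descent} lists the Selmer elements with this property, and proves that $X(k)$ is empty when there are none. It is expected that, for every $k$ and $g$, the curves with a rational point have density $0$, even among those which are everywhere locally solvable.

These descents were made explicit by Poonen--Schaefer \cite{PoonenSchaefer} for $J$, by Bruin--Stoll \cite{BruinStoll} for $X$ and by Creutz \cite{Creutz} for $J^1$. The last two papers give experimental evidence that they often produce an obstruction in small genus. Bhargava \cite{Bhargava} proved that over $\Q$ the proportion of curves with a rational point tends to $0$ as $g \to \infty$. Bhargava--Gross--Wang \cite{BGW} did the same for points of any fixed odd degree, and showed that the descent on $J^1$ gives an obstruction with positive probability. For curves with a marked Weierstrass point, Poonen--Stoll \cite{PoonenStoll} showed that this is the only rational point for a proportion of curves which is positive when $g \ge 3$ and tends to $1$ with $g$. Points of higher degree on such curves were studied by Gunther--Morrow \cite{GuntherMorrow} and by Laga--Swaminathan \cite{LagaSwaminathan}, who determined the quadratic points on a positive proportion of them when $g \ge 4$. Recently Bhargava--Shankar--Wang \cite{BSW} have extended the underlying counts of Selmer elements, and Bhargava's theorem, to all number fields. In each of these results the proportion approaches its expected value only when the genus goes to infinity.

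We keep the genus fixed and let the field vary. We show that two-cover descent rules out rational points on all but a proportion $2\exp(-cg[k:\Q])$ of the everywhere locally solvable curves, where $c>0$ is absolute (Theorem \ref{thmA}). So the expectation above holds up to any given $\eps > 0$ for all but finitely many pairs $(g,[k:\Q])$. We then treat points of higher degree (Theorem \ref{thmB}). As $[k:\Q] \to \infty$, almost all everywhere locally solvable curves have no point of odd degree less than $g$. On almost all curves with a marked Weierstrass point, every other closed point of degree less than $g$ is pulled back from $\PP^1$. This includes genus $2$, and the range of degrees is the largest one can hope for (Corollary \ref{CorB}).

The global input is the orbit count of \cite{BSW}. The strategy of comparing it with a small local image comes from \cite{Bhargava,BGW}, and the device of halving a point until its Selmer class is nontrivial, while keeping track of the direction of its logarithm, comes from \cite{PoonenStoll}. What has to be supplied is control of the local images which is uniform over all finite extensions of $\Q_2$. Modulo $2$ the cover $y^2 = f(x,z)$ is inseparable, so its Jacobian is killed by $2$. A class modulo $2J$ therefore has a well defined reduction, and the classes which concern us reduce into a hypersurface. This is a strong restriction when the residue field is large. When the residue field is small and the ramification is large, we reduce instead to a curve over $\F_q((T))$, in the spirit of Krasner and Deligne \cite{Deligne}.

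We do not obtain density $0$ over any one number field, and that problem remains open. Nor do we treat the covers $y^p = h(x)$ of odd degree considered in \cite{Creutz}, for which the corresponding count of Selmer elements is not known in general. The proof of Theorem \ref{thmB} uses a compactness argument and gives no rate of convergence. Some explicit bounds are worked out in Section \ref{Examples}.

\subsection{Notation}
Throughout, $g \ge 2$ and $n = 2g+2$. For a binary form $f = \sum_{i=0}^n f_ix^{n-i}z^i$ with nonzero discriminant over a field of characteristic $0$, we write $X$ for the curve $y^2 = f(x,z)$ and $f(x)$ for $f(x,1)$. The component of degree $i$ of the Picard scheme of $X$ is denoted $J^i$, with $J = J^0$, and $W^i \subset J^i$ is the locus of effective classes. We use $\fm$ for the class of a fiber of $X \to \PP^1$.

The letter $K$ always denotes a finite extension of $\Q_2$. It has degree $m$, ramification index $e$, ring of integers $\calO$, uniformizer $\pi$ and residue field $\F_q$. We write $|\cdot|$ for an absolute value on $\overline{K}$ and $\|\cdot\|$ for the maximum norm on $K^g$, and we set $\eta = |2|^{1/2}$. Haar measures on compact groups have mass $1$. Recall that there are finitely many $K$ of each degree, and that
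\begin{equation}
\label{localsize}
\#\bigl(J(K)/2J(K)\bigr) = 2^{gm}\cdot\#J(K)[2]\,.
\end{equation}
For $A \subset J^i(K)$ we use $\rho(A)$ to denote the number of orbits of $2J(K)$ which meet $A$, divided by $\#(J(K)/2J(K))$.

\section{Selmer sets and densities}

\subsection{The two families}
The {\em even family} over a number field $k$ consists of the forms $f$ for which $X$ is everywhere locally solvable. In this family each coefficient $f_i$ has weight $w_i = 2$. The {\em odd family} consists of the forms with $f_0 = 0$ and $f_1 = 1$, and the remaining coefficients have weights $w_i = 2(i-1)$. In this family $f(x)$ is monic of degree $2g+1$ and $X$ has a rational Weierstrass point $\infty$.

As in \cite{BSW}, we identify $(f_i)$ with its rescalings $(a^{w_i}f_i)$ for $a \in k^\times$, and order each family by the height
\[ N(\fa)\prod_{v \mid \infty}\max_i|f_i|_v^{1/w_i}\,, \quad\text{where}\quad \fa = \{ a \in k \,:\, a^{w_i}f_i \text{ is integral for all } i \}\,. \]
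Densities are always taken relative to the family in question.

\begin{Definition}
In the even family set $Y = J^1$ and $W = W^i - \frac{i-1}{2}\fm$, where $i$ is the largest odd integer less than $g$. In the odd family set $Y = J$ and $W = W^{g-1} - (g-1)\infty$. In both cases $W \subset Y$, and $\Sel^2(Y/k)$ denotes the set of isomorphism classes of everywhere locally solvable $2$-coverings of $Y$.
\end{Definition}

The set $Y(k)/2J(k)$ injects into $\Sel^2(Y/k)$, and each Selmer element has a localization in $Y(k_v)/2J(k_v)$ for every place $v$. In the even family, those whose localizations all come from points of $X$ form the $2$-Selmer set $\Sel^2(X/k)$ (see \cite[Section 5]{Creutz}).

\begin{Theorem}
\label{thmA}
There is an absolute constant $c > 0$ with the following property. For every $g \ge 2$ and every number field $k$, the curves in the even family with $\Sel^2(X/k) \ne \emptyset$ have upper density at most $2\exp(-cg[k:\Q])$. In particular this bound holds for the curves with a rational point.
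\end{Theorem}

\begin{Theorem}
\label{thmB}
Fix $g \ge 2$ and $\eps > 0$. The following hold for every number field $k$ of sufficiently large degree.
\begin{enumerate}
\item Outside a subset of the even family of upper density at most $\eps$, one has $W(k) = \emptyset$. Consequently $X$ has no closed point of odd degree less than $g$.
\item Outside a subset of the odd family of upper density at most $\eps$, one has $W(k) = \{0\}$. Consequently $X(k) = \{\infty\}$, and every other closed point of degree less than $g$ is the pullback of a closed point of $\PP^1$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}
\label{CorB}
Suppose $X$ satisfies the conclusion of Theorem \ref{thmB}. In the even family, either $J^1$ is a nontrivial element of the Shafarevich--Tate group and $X$ has no point of odd degree, or the least odd degree of a closed point is the odd member of $\{g,g+1\}$. In the odd family, each nonzero point of $J(k)$ is the class of $P - g\infty$ for a unique closed point $P$ of degree $g$.
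\end{Corollary}

\begin{proof}
As $X$ is everywhere locally solvable, every rational divisor class contains a rational divisor. Every class of degree at least $g$ is effective, and the first statement follows. In the odd family write the given point as the class of $D - g\infty$ with $D$ effective. If $D$ were not a closed point, each of its components would be equivalent to a multiple of $\infty$ and the point would be zero. If $D$ were not unique, then $D - \infty$ would be equivalent to an effective divisor and the point would lie in $W(k)$.
\end{proof}

\subsection{Local conditions}
Let $S(K)$ be the set of forms over $\calO$, of the shape prescribed by the family, which have nonzero discriminant, satisfy $X(K) \ne \emptyset$ and are not rescalings by $\pi$ of integral forms. Let $\mu$ be the restriction of Haar measure to $S(K)$, normalized to have mass $1$.

In the odd family $S(K)$ has Haar measure at least $3/4$. In the even family it contains almost every $f$ whose reduction has a simple root in $\F_q$. For $a \in \F_q$, the events that $a$ is a simple root are pairwise independent, and their probabilities sum to $\lambda = 1 - 1/q$. So their union has measure at least $\lambda - \lambda^2/2 \ge 3/8$. Hence
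\begin{equation}
\label{mubound}
\mu \le \tfrac83\cdot\text{Haar} \ \text{ in the even family,} \qquad \mu \le \tfrac43\cdot\text{Haar} \ \text{ in the odd family.}
\end{equation}

\begin{Definition}
A {\em local condition} over $K$ assigns to each $f \in S(K)$ a subset $A(f) \subset Y(K)$, compatibly with rescaling by $\calO^\times$, in such a way that the pairs $(f,Q)$ with $Q \in A(f)$ form a closed subset of the space of all pairs with $Q \in Y(K)$.
\end{Definition}

For example, $W(K)$ is a local condition. So is $X(K) \subset J^1(K)$ in the even family. We use the orbit count of Bhargava--Shankar--Wang \cite[Sections 3 and 6]{BSW} in the following form.

\begin{Theorem}
\label{count}
For each place $v \mid 2$ of $k$ let $A_v$ be a local condition over $k_v$. Consider the curves for which $\Sel^2(Y/k)$ has an element, nonzero in the case of the odd family, whose localization at each $v \mid 2$ is represented by a point of $A_v(f)$. These curves have upper density at most
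\[ 2\prod_{v \mid 2}\int_{S(k_v)}\rho(A_v(f))\,d\mu\,. \]
\end{Theorem}

Theorems 5 and 7 of \cite{BSW} state the case $A_v(f) = Y(k_v)$, so we recall how the local conditions enter. The Selmer elements are identified with the locally solvable orbits in a representation of $\SL_n/\mu_2$ or of $\SO_{2g+1}$. Away from a set of curves of density $0$, the elements in the statement correspond to generic orbits. These are counted with a weight which is a product of local functions. The resulting upper bound is the Tamagawa number, which is $2$, times a product of local masses, and the mass at $v \mid 2$ is the integral over $S(k_v)$ of
\[ \frac{\#\bigl(Y(k_v)/2J(k_v)\bigr)}{\#J(k_v)[2]}\,. \]
The sets $Y(k_v)/2J(k_v)$ form a finite covering space of $S(k_v)$, and since $Y$ is proper the image of $A_v$ in this space is closed. Its characteristic function is therefore a decreasing limit of locally constant functions, by which one may multiply the weight at $v$. In the limit the numerator above is replaced by the number of classes meeting $A_v(f)$. By (\ref{localsize}) this multiplies the bound by $\int\rho(A_v(f))\,d\mu$. Over $\Q$ this refinement is \cite[Theorem 12.4]{BhargavaGross} for the odd family, and for the even family it is the method by which points of fixed odd degree are excluded in \cite{BGW}.

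\subsection{Three local densities}
Define
\[ \alpha(K) = \int_{S(K)}\rho(W(K))\,d\mu \quad\text{and}\quad \gamma(K) = \int_{S(K)}\rho(X(K))\,d\mu\,, \]
the first in both families and the second in the even family. In the even family $X \subset W$, so $\gamma(K) \le \alpha(K)$.

In the odd family a nonzero point of $W(k)$ may have trivial Selmer class, and we need one more local condition. Let $\log : J(K) \to K^g$ be the homomorphism obtained by integrating the differentials $\omega_i = x^i\,dx/2y$, for $0 \le i < g$. Set $r = \lceil g/2 \rceil$ and let
\[ H(t_0,\dots,t_{g-1}) = \det\,(t_{i+j})_{0 \le i,j < r} \]
be the Hankel determinant, a form of degree $r$ with integer coefficients.

\begin{Definition}
For $f \in S(K)$ in the odd family, let
\[ B(f) = \{ Q \in J(K) \,:\, |H(\log Q)| \le \eta\,\|\log Q\|^r \}\,. \]
We say that $f$ is {\em conical} if $J(K)$ has no nonzero point of odd order and $W(K) \cap 2J(K) \subset B(f)$.
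\end{Definition}

By homogeneity, $Q \in B(f)$ if and only if $2Q \in B(f)$. Rescaling by a unit multiplies the $\omega_i$ by a geometric progression of units, and $\log Q$ is continuous in $(f,Q)$. So $B$ is a local condition. Define
\[ \beta(K) = \inf_\Sigma\left(1 - \mu(\Sigma) + \int_\Sigma\rho(B(f))\,d\mu\right), \]
where $\Sigma$ runs over the subsets of $S(K)$ which are defined by congruences modulo a power of $\pi$ and consist of conical forms. Replacing $\Sigma$ by the union of its rescalings by units does not increase the expression, so we may always take $\Sigma$ to be stable under $\calO^\times$.

The rest of the paper establishes three facts about these densities.
\begin{itemize}
\item One has $\gamma(K) \le 300\,gm\,2^{-(g-1)m}$ (Proposition \ref{gammabound}).
\item For every $K$, both $\alpha(K)$ and $\beta(K)$ are less than $1$ (Proposition \ref{lessthanone}).
\item For fixed $g$, both tend to $0$ as $m \to \infty$ (Proposition \ref{limit}).
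\end{itemize}
We first deduce the theorems from them.

\begin{proof}[Proof of Theorem \ref{thmA}]
Since $g - 1 \ge g/2$, the first fact gives $\gamma(K) \le \exp(-gm/4)$ once $gm$ exceeds an absolute constant. This leaves finitely many pairs $(g,K)$, and for each of them $\gamma(K) < 1$. So there is $c > 0$ such that $\gamma(K) \le \exp(-cgm)$ for all $g$ and $K$. Now apply Theorem \ref{count} with $A_v(f) = X(k_v)$, and use $\sum_{v \mid 2}[k_v:\Q_2] = [k:\Q]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The second and third facts show that $\sup_K\alpha(K) < 1$. A number field of large degree has either many places above $2$ or one of large local degree. Hence $\prod_{v \mid 2}\alpha(k_v) \to 0$ as $[k:\Q] \to \infty$, and the same holds for $\beta$. Part (1) follows from Theorem \ref{count} with $A_v(f) = W(k_v)$. Note that a closed point of odd degree less than $g$ gives a point of $W(k)$, as one sees by adding fibers of $X \to \PP^1$ to it.

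For (2), choose a set $\Sigma_v$ as in the definition of $\beta(k_v)$ for each $v \mid 2$. Let $A_v(f)$ be $B(f)$ if $f \in \Sigma_v$ and $J(k_v)$ otherwise. If $J(k)$ has a nonzero point of odd order, then $f$ lies in none of the $\Sigma_v$. This is a congruence condition of density $\prod_{v \mid 2}(1 - \mu(\Sigma_v))$. If there is no such point, then $\bigcap_j2^jJ(k) = 0$ by the Mordell--Weil theorem. Any nonzero $w \in W(k)$ can then be written as $2^jQ$ with $Q \in J(k) \smallsetminus 2J(k)$, and $Q$ gives a nonzero Selmer element. If $j = 0$, then $Q \in W(k_v)$ for all $v$. If $j \ge 1$ and $f \in \Sigma_v$, then $w \in B(f)$ because $f$ is conical, and so $Q \in B(f)$. Thus for $j \ge 1$ we have $Q \in A_v(f)$ for all $v \mid 2$. Applying Theorem \ref{count} to the two cases and taking the infimum over the $\Sigma_v$, we find that the curves with $W(k) \ne \{0\}$ have upper density at most
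\begin{equation}
\label{oddbound}
2\prod_{v \mid 2}\alpha(k_v) + 3\prod_{v \mid 2}\beta(k_v)\,.
\end{equation}
This tends to $0$.

Finally suppose $W(k) = \{0\}$ and that $P \ne \infty$ is a closed point of degree $i < g$. Then $P - i\infty$ is the divisor of a function. Since $y$ has a pole of order $2g+1$ at $\infty$, this function is a polynomial in $x$. So $P$ is pulled back from $\PP^1$, and in particular $i$ is even.
\end{proof}

\section{The local image of the curve}
In this section we work in the even family. Discarding a set of measure $0$, we assume that $f_0f_n \ne 0$. Let $L = K[x]/f(x)$ and let $\theta \in L$ be the class of $x$. The $(x-T)$ map sends a point $P = (x:y:z) \in X(K)$ with $y \ne 0$ to
\[ \delta(P) = x - \theta z \in L^\times/K^\times L^{\times 2}\,. \]
When $X(K) \ne \emptyset$ it induces a homomorphism on $J(K)/2J(K)$ with kernel of order at most $2$ \cite[Section 11]{PoonenSchaefer}. Let $U$ be the image of $1 + 4\calO_L$ in the target, where $\calO_L$ is the maximal order. Let $N(f)$ be the number of cosets of $U$ which contain a value of $\delta$.

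\begin{Lemma}
\label{cosets}
One has $\rho(X(K)) \le 8\cdot 2^{-gm}N(f)$.
\end{Lemma}

\begin{proof}
The map $X(K) \to J^1(K)/2J(K)$ is locally constant and $X(K)$ has no isolated points, so every class in its image comes from a point with $y \ne 0$. If $L$ is a product of $\ell$ fields, then $\#U \le 2^\ell$. So the image has at most $2^{\ell+1}N(f)$ elements. The factors of $f$ of even degree give $\#J(K)[2] \ge 2^{\ell-2}$, and the result follows from (\ref{localsize}).
\end{proof}

\begin{Proposition}
\label{gammabound}
For all $g \ge 2$ and all $K$, one has $\gamma(K) \le 300\,gm\,2^{-(g-1)m}$.
\end{Proposition}

\begin{proof}
Choose $f$ at random for the Haar measure. We count the cosets of $U$ arising from points with $z = 1$ and $x \in \calO$. The points with $x = 1$ and $z \in \calO$ are symmetric to these. We will use that if $h \in \calO[x]$, $a \in \calO$ and $\xi \in \overline{K}$ is a root of $h$, then
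\begin{equation}
\label{rootdistance}
|a - \xi| \ge |h(a)|\,.
\end{equation}
This is clear if $|\xi| > 1$, and otherwise $a - \xi$ divides $h(a) - h(\xi)$.

First consider the points at which $f(x)$ has a given valuation $j$. By (\ref{rootdistance}) the coset of $x - \theta$ depends only on $x$ modulo $4\pi^j$. There are $4^mq^j$ residue classes for this modulus. If the class of $a$ contains such a point, then $j$ is even and $f(a)$ is congruent modulo $4\pi^j$ to $\pi^ju^2$ for some unit $u$. As $u^2$ modulo $4$ depends only on $u$ modulo $2$, this leaves at most $2^m$ residues for $f(a)$. Since $f(a)$ is uniformly distributed in $\calO$, the expected number of classes which contain such a point is at most $2^m$. The values $j \le (2g+2)e$ therefore contribute at most $4gm2^m$ cosets on average.

The remaining points satisfy $|f(x)| < |2|^{2g+2}$. The probability that $f(a) \equiv f'(a) \equiv 0 \bmod 2^g$ for some $a \in \calO$ is at most $2^{gm}\cdot 2^{-2gm} = 2^{-gm}$. Suppose this does not happen. Then $|f(x)| < |4f'(x)^2|$, so by Hensel's lemma $f$ has a root $a \in \calO$ with $|x - a| < |4f'(a)|$. Write $f(x) = (x-a)h(x)$, so that $h(a) = f'(a)$. By (\ref{rootdistance}) we have $(x-\xi)/(a-\xi) \equiv 1 \bmod 4$ for every root $\xi$ of $h$. Also $h(x)/h(a) \equiv 1 \bmod 4$, and $x - a$ is equal to $h(x)$ up to a square. So the coset of $\delta(P)$ depends only on $a$. These points contribute at most $n$ cosets.

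We use the bound $\rho \le 1$ for the forms just excluded and Lemma \ref{cosets} for the others. Together with (\ref{mubound}) this gives
\[ \gamma(K) \le \tfrac83\cdot 2\cdot 2^{-gm}\bigl(8(4gm2^m + n) + 1\bigr) \le 300\,gm\,2^{-(g-1)m}\,. \qedhere \]
\end{proof}

\section{The Jacobian modulo $2$}
Let $R$ be a henselian valuation ring, not necessarily discrete, whose fraction field $F$ has characteristic $0$ and whose residue field $\kappa$ has characteristic $2$. Let $f$ be a form over $R$ with nonzero discriminant. We assume throughout this section that $X(F) \ne \emptyset$ and that $f_1 \in R^\times$.

\subsection{The model $y^2 = f(x,z)$}
Let $\calX$ be the double cover of $\PP^1_R$ defined by $y^2 = f(x,z)$. Since $f_1$ is a unit, $f$ is not a square over $\overline{\kappa}$. So $\calX$ is flat and projective with geometrically integral fibers of arithmetic genus $g$. The components $\calJ^i$ of its Picard scheme are smooth and quasi-projective over $R$, with geometrically connected fibers of dimension $g$ \cite[Theorem 9.3/1]{BLR}. They are obtained by base change from schemes of finite type over $\Z$, since the construction can be made over the open subscheme of the space of forms where $f$ is not geometrically a square.

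Write $\calJ = \calJ^0$, and let $\calW^i \subset \calJ^i$ be the closed subset where $h^0 > 0$. For $i < g$ this does not contain the special fiber. Indeed, over $\overline{\kappa}$ one can start with a line bundle of large degree and subtract general smooth points, each of which lowers $h^0$ by one. We define $\calW \subset \calY$ by the same translations as $W \subset Y$.

\begin{Definition}
The pair $(R,f)$ is {\em admissible} if $\calJ^i(R) = J^i(F)$ for all $i$.
\end{Definition}

\begin{Lemma}
\label{admissible}
If $R$ is a discrete valuation ring and $\calX$ is regular, or if $R$ is arbitrary and the special fiber $\calX_\kappa$ is regular, then $(R,f)$ is admissible.
\end{Lemma}

\begin{proof}
Since $X(F) \ne \emptyset$, every point of $J^i(F)$ is the class of a difference of effective divisors on $X$. So it suffices to show that the schematic closure $\calD \subset \calX$ of an effective divisor is Cartier. This is clear in the first case. In the second, $\calD$ is flat and of finite type over $R$, hence of finite presentation \cite[I.3.4.7]{RaynaudGruson}. Its ideal sheaf is thus of finite type. By flatness this sheaf restricts on $\calX_\kappa$ to the ideal sheaf of $\calD_\kappa$, which is locally principal because $\calX_\kappa$ is a regular curve. By Nakayama's lemma the ideal sheaf of $\calD$ is locally principal along $\calX_\kappa$, and therefore everywhere. As $\calX$ is integral, $\calD$ is Cartier.
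\end{proof}

\subsection{The reduction map}

\begin{Lemma}
\label{killed}
Multiplication by $2$ is zero on $\calJ \otimes R/2R$.
\end{Lemma}

\begin{proof}
Over a base on which $2 = 0$ we have $(a+by)^2 = a^2 + b^2f$, which is the norm of $a + by$ for the cover $\calX \to \PP^1$. Applying this to transition functions, we see that the square of a line bundle $\calL$ is the pullback of its norm. If $\calL$ has degree $0$ on the fibers, then so does its norm, which is therefore trivial locally on the base.
\end{proof}

In particular $\calJ_\kappa$ is unipotent. If $\kappa$ is perfect, it follows that $\calJ_\kappa \simeq \Aff^g$ as a variety. When $(R,f)$ is admissible we have a reduction map
\[ \red : Y(F) = \calY(R) \to \calY(\kappa)\,. \]
It is surjective by Hensel's lemma, and by Lemma \ref{killed} it is constant on the orbits of $2J(F)$. If $R = \calO$, it follows that every $A \subset Y(K)$ satisfies
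\begin{equation}
\label{rhored}
\rho(A) \le q^{-g}\,\#\red(A)\,.
\end{equation}
The next lemma takes the place of (\ref{rhored}) when $\kappa$ is infinite.

\begin{Lemma}
\label{translates}
Suppose $(R,f)$ is admissible and $\calJ(\kappa)$ is Zariski dense in $\calJ_\kappa$. Let $A \subset Y(F)$ be a subset such that $\red(A)$ is not Zariski dense in $\calY_\kappa$. Then for every $N$ there are $Q_1,\dots,Q_N \in J(F)$ such that no point of $Y(F)$ lies in more than $g$ of the sets $A + Q_l + 2J(F)$.
\end{Lemma}

\begin{proof}
Let $Z$ be the closure of $\red(A)$. We choose $a_1,\dots,a_N \in \calJ(\kappa)$ in turn so that the intersection of any $j$ of the sets $Z + a_l$ has dimension at most $g - j$, and is empty for $j > g$. At each step it suffices that the new translate contain no geometric component of any intersection of earlier ones. Pick a geometric point $P$ on each of these finitely many components. It is enough to take $a_l$ outside the proper closed subsets $P - Z$, which is possible by density. Now lift the $a_l$ to points $Q_l \in J(F)$. The set $A + Q_l + 2J(F)$ reduces into $Z + a_l$, and the result follows.
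\end{proof}

\subsection{The theta divisor at the origin}
In this subsection $f$ has the shape of the odd family. The dualizing sheaf $\omega$ of $\calX$ has the basis of global sections $\omega_0,\dots,\omega_{g-1}$, and the divisor of $\omega_0$ is $(2g-2)\infty$. Let $\Lambda$ be the local ring of $\calJ$ at the origin of the special fiber, and let $I \subset \Lambda$ be the ideal of the zero section. Then $I/I^2$ is identified with $H^0(\calX,\omega)$. Choose $t = (t_0,\dots,t_{g-1})$ in $I$ lifting the $\omega_i$. These functions generate $I$ and are regular on an open neighborhood $V$ of the zero section.

\begin{Lemma}
\label{coordinates}
\begin{enumerate}
\item The open set $[2]^{-1}V$ contains $\calJ_\kappa$. There are regular functions $\psi = (\psi_0,\dots,\psi_{g-1})$ on it such that $[2]^*t_i = 2\psi_i$, and $\psi_i \equiv t_i \bmod I^2$.
\item The function $H(\psi)$ does not vanish identically on $\calJ_\kappa$.
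\item In $\Spec\Lambda$, the set $\calW$ is the zero locus of a function congruent to $H(t)$ modulo $I^{r+1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma \ref{killed}, the set $[2]^{-1}V$ contains the special fiber and $[2]^*t_i$ vanishes modulo $2$. Since $\calJ$ is flat, $\psi_i$ exists and is unique. We have $[2]^*t_i \equiv 2t_i \bmod I^2$, and $\Lambda/I^2$ is free over $R$. This gives (1). It follows that $\psi : \calJ_\kappa \to \Aff^g_\kappa$ is \'etale at the origin, and hence dominant. The polynomial $H$ is nonzero over $\kappa$, since it takes the value $\pm1$ when $t_{r-1} = 1$ and the other variables vanish. This gives (2).

For (3) we follow Kempf's proof of the Riemann singularity theorem \cite{Kempf}. Let $\calP$ be the Poincar\'e bundle on $\calX_\Lambda$ and set $\calL = \calO_\calX((g-1)\infty)$. On every fiber $\calL$ has Euler characteristic $0$, and $1,x,\dots,x^{r-1}$ is a basis of its sections. So the cohomology of $\calP \otimes \calL$ is computed, compatibly with base change, by a complex $M : \Lambda^r \to \Lambda^r$. The set $\calW$ is the zero locus of $\det M$. Along the zero section the kernel has rank $r$, so $M \equiv 0 \bmod I$. Modulo $I^2$ the matrix $M$ is given, up to sign, by the cup product
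\[ H^1(\calX,\calO_\calX) \otimes H^0(\calX,\calL) \to H^1(\calX,\calL)\,. \]
This is dual to the multiplication map $H^0(\calL) \otimes H^0(\omega \otimes \calL^{-1}) \to H^0(\omega)$, which sends $x^i \otimes \omega_j$ to $\omega_{i+j}$ for $0 \le i,j < r$. So in suitable bases $M \equiv (t_{i+j}) \bmod I^2$, and (3) follows on taking determinants.
\end{proof}

Suppose $(R,f)$ is admissible and $P \in 2J(F)$. Then $P$ reduces to the origin, and the ideal $\fa \subset R$ generated by the coordinates of $t(P)$ is contained in $2R$. The lemma shows that
\begin{equation}
\label{ideals}
\begin{gathered}
\fa = 0 \text{ only if } P = 0\,, \qquad t(2P) \equiv 2t(P) \bmod 4\fa\,,\\
H(t(P)) \in 2\fa^r \ \text{ if } P \in W(F)\,.
\end{gathered}
\end{equation}
Over a $2$-adic field a weak form of these properties is enough to control the logarithm.

\begin{Lemma}
\label{logarithm}
Let $J$ be the Jacobian of any form in $S(K)$ in the odd family. Suppose $t$ is a $g$-tuple of rational functions on $J$ which are regular at the points of $2J(K)$, vanish at $0$ and have differentials $\omega_i$ there. Suppose that every $P \in 2J(K)$ satisfies
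\begin{equation}
\label{norms}
\begin{gathered}
t(P) = 0 \text{ only if } P = 0\,, \qquad \|t(2P) - 2t(P)\| \le \eta\,\|2t(P)\|\,,\\
|H(t(P))| \le \eta\,\|t(P)\|^r \ \text{ if } P \in W(K)\,.
\end{gathered}
\end{equation}
Then the form is conical, and a point $Q \in J(K)$ lies in $B$ if and only if $|H(t(2Q))| \le \eta\,\|t(2Q)\|^r$.
\end{Lemma}

\begin{proof}
Let $P \in 2J(K)$ and set $u_j = 2^{-j}t(2^jP)$. By induction $\|u_j\| = \|u_0\|$ and $\|u_j - u_0\| \le \eta\|u_0\|$. In particular $t(2^jP) \to 0$. As $2J(K)$ is compact and $t$ vanishes on it only at $0$, we have $2^jP \to 0$. Points of odd order lie in $2J(K)$, so there are none other than $0$. The maps $t$ and $\log$ agree to first order at $0$, so $u_j \to \log P$. Therefore
\[ \|\log P - t(P)\| \le \eta\,\|t(P)\|\,. \]
It follows that $\|\log P\| = \|t(P)\|$, and that $H(\log P)$ and $H(t(P))$ differ by at most $\eta\|t(P)\|^r$. So $P \in B$ if and only if $|H(t(P))| \le \eta\|t(P)\|^r$. This shows that $W(K) \cap 2J(K) \subset B$, and the last statement is the case $P = 2Q$.
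\end{proof}

\subsection{Regular forms}
We call $f \in S(K)$ {\em regular} if $f_1$ is a unit and the scheme $\calX$ over $\calO$ is regular. This depends only on $f$ modulo $\pi^2$. By Lemma \ref{admissible} the pair $(\calO,f)$ is then admissible. In the odd family (\ref{ideals}) implies (\ref{norms}). So a regular form is conical and
\begin{equation}
\label{redB}
\red(B(f)) \subset \{ a \in \calJ(\F_q) \,:\, H(\psi(a)) = 0 \}\,.
\end{equation}

\begin{Lemma}
\label{regularmeasure}
The forms in $S(K)$ which are not regular have Haar measure at most $(g+1)/q$.
\end{Lemma}

\begin{proof}
The probability that $f_1$ is not a unit is at most $1/q$. Fix the reduction of $f$ and assume $f_1$ is a unit. The special fiber is then smooth above $z = 0$, and its singular points lie above the zeros of $f'(x)$. Modulo $\pi$ this is a polynomial of degree $g$ in $x^2$, so there are at most $g$ singular points. Let $\fn \subset \calO[x,y]$ be the maximal ideal of one of them. The scheme $\calX$ fails to be regular there only if $y^2 - f(x) \in \fn^2$. Since $\pi \notin \fn^2$, once the other coefficients are fixed this holds for at most one of the $q$ possible values of $f_n$ modulo $\pi^2$.
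\end{proof}

\begin{Proposition}
\label{lessthanone}
For every $K$ one has $\alpha(K) < 1$ in both families, and $\beta(K) < 1$.
\end{Proposition}

\begin{proof}
Let $h \in \calO[x]$ be monic of degree $g$ and irreducible modulo $\pi$, and consider the forms with
\[ f(x) \equiv xh(x)^2 + \pi \bmod \pi^2\,. \]
They have a simple root at $z = 0$ modulo $\pi$, so in either family they give a subset of $S(K)$ of positive measure. The special fiber $y^2 = xh(x)^2$ has normalization $\PP^1$. Its only singular point is the closed point of degree $g$ with ideal $(\pi,h,y)$, and $\calX$ is regular there. An $\F_q$-point of $\calW^i$ is the class of an effective Cartier divisor of degree $i$ defined over $\F_q$. For $i < g$ such a divisor cannot contain the singular point, so it may be regarded as a divisor on $\PP^1$. Hence
\[ \#\calW^i(\F_q) \le \frac{q^{i+1}-1}{q-1} < q^g\,. \]
By (\ref{rhored}) we have $\rho(W(K)) < 1$ for these forms, and so $\alpha(K) < 1$.

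For $\beta$, consider the forms in the odd family with $f(x) \equiv x^{2g+1} + \pi \bmod \pi^2$. They are regular, hence conical. The polynomial $f(x)$ is Eisenstein, so $J(K)[2] = 0$ and $J(K)/2J(K)$ has order $2^{gm}$. By smoothness $\calJ(\calO/2\calO)$ has order $q^{ge} = 2^{gm}$ as well. The surjection $J(K)/2J(K) \to \calJ(\calO/2\calO)$ given by Lemma \ref{killed} is therefore an isomorphism. Thus $2J(K)$ is the kernel of reduction modulo $2$, which the \'etale map $t$ carries bijectively onto $(2\calO)^g$. It follows that $\psi : J(K) \to \calO^g$ is surjective. Since $H$ does not vanish on all of $\F_q^g$, the right side of (\ref{redB}) is a proper subset of $\calJ(\F_q)$. So $\rho(B(f)) < 1$ for these forms, and $\beta(K) < 1$.
\end{proof}

\section{Local fields of large degree}
Fix $g$ and one of the two families. We call $f \in S(K)$ {\em $\eps$-good} if $\rho(W(K)) \le \eps$ and, in the odd family, if in addition $f$ is conical and $\rho(B(f)) \le \eps$. Our goal is to show that most forms are $\eps$-good when $m$ is large. If $q$ is large we can use the regular forms. If $q$ is bounded these may omit a fixed positive proportion of $S(K)$, so we use the ramification instead.

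Expanding elements of $\calO$ in powers of $\pi$ with Teichm\"uller coefficients gives a measure preserving bijection $\calO \to \F_q[[T]]$. For $j \le e$ it induces a ring isomorphism $\calO/\pi^j \simeq \F_q[T]/T^j$. Let $f^\flat$ be the form over $\F_q[[T]]$ corresponding to $f$. For any form $h$ of degree $n$ over this ring set
\[ D(h) = h_1\cdot\Res_x\left(\frac{\partial h(x)}{\partial x},\frac{\partial h(x)}{\partial T}\right) \in \F_q[[T]]\,, \]
where the resultant is taken with formal degrees $n-2$ and $n$. Modulo $T^s$ this depends only on $h$ modulo $T^{s+1}$.

\begin{Lemma}
\label{charTwo}
In either family, $D(h) \ne 0$ for almost all $h$. If $D(h) \ne 0$, then the curve $y^2 = h(x,z)$ over $\F_q((T))$ is regular.
\end{Lemma}

\begin{proof}
The map $(a,b) \mapsto a^2 + Tb^2$ is an isomorphism of compact groups $\F_q[[T]]^2 \to \F_q[[T]]$, and the derivative of $a^2 + Tb^2$ is $b^2$. Writing each free coefficient of $h$ in this way expresses $D(h)$ as a polynomial in independent uniformly distributed variables. This polynomial is nonzero, since it does not vanish at $h(x) = x^{2g+1} + T$. So its zero set has measure $0$.

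Suppose $D(h) \ne 0$. Then $h_1 \ne 0$, so the curve is smooth above $z = 0$. If $y^2 - h(x)$ lay in the square of a maximal ideal of $\F_q((T))[x,y]$, then its images under the derivations $\partial/\partial x$ and $\partial/\partial T$ would both lie in that ideal. The resultant would then vanish.
\end{proof}

\begin{Proposition}
\label{good}
Let $\eps > 0$.
\begin{enumerate}
\item If $q$ is sufficiently large, every regular $f \in S(K)$ is $\eps$-good.
\item Fix $q$ and $s$. If $e$ is sufficiently large, every $f \in S(K)$ with $D(f^\flat) \not\equiv 0 \bmod T^s$ is $\eps$-good.
\end{enumerate}
\end{Proposition}

\begin{proof}
Suppose one of the statements is false. Then there is a sequence of counterexamples $(K_\nu,f^{(\nu)})$, with $q_\nu \to \infty$ in case (1) and $e_\nu \to \infty$ in case (2). Fix a nonprincipal ultrafilter on the indices; ``almost all $\nu$'' will refer to it. Let $F$ and $\calO^*$ be the ultraproducts of the fields $K_\nu$ and of their rings of integers. Then $\calO^*$ is a henselian valuation ring with fraction field $F$. The $f^{(\nu)}$ define a form $f$ over $\calO^*$ with nonzero discriminant and $X(F) \ne \emptyset$. We will use freely that, for a scheme of finite type over $\Z$, taking points commutes with ultraproducts of local rings.

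We first construct a ring $R \subset F$ for which $(R,f)$ is admissible and $\calJ(\kappa)$ is Zariski dense. In case (1) take $R = \calO^*$. The pair is admissible because each of its factors is. The residue field is infinite and perfect of characteristic $2$, so $\calJ_\kappa \simeq \Aff^g$ has a dense set of points.

In case (2) let $\pi \in \calO^*$ be given by the sequence of uniformizers. For each $j$ we have $\calO^*/\pi^j \simeq \F_q[T]/T^j$, since $e_\nu \ge j$ for almost all $\nu$. These isomorphisms give a surjective homomorphism $\calO^* \to \F_q[[T]]$. Its kernel $\fp = \bigcap_j\pi^j\calO^*$ is a prime ideal containing $2$. Take
\[ R = \calO^*_\fp = \calO^*[1/\pi]\,. \]
This is a coarsening of a henselian valuation ring, so it is a henselian valuation ring. Its residue field is $\kappa = \F_q((T))$. The reduction $h$ of $f$ agrees modulo $T^{s+1}$ with $(f^{(\nu)})^\flat$ for almost all $\nu$, so $D(h) \ne 0$. In particular $f_1 \in R^\times$. By Lemmas \ref{charTwo} and \ref{admissible} the pair $(R,f)$ is admissible. As $\calJ_\kappa$ is smooth and irreducible and has a rational point, $\calJ(\kappa)$ is dense by the implicit function theorem.

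From here the two cases are treated together. Let $A_\nu \subset Y(K_\nu)$ be subsets, and let $A \subset Y(F)$ be their ultraproduct. We claim that if $\red(A)$ is not Zariski dense, then $\rho(A_\nu) \le \eps$ for almost all $\nu$. Take $N \ge g/\eps$, and represent the points $Q_l$ of Lemma \ref{translates} by sequences $Q_{l,\nu}$. For almost all $\nu$, no point of $Y(K_\nu)$ lies in more than $g$ of the sets $A_\nu + Q_{l,\nu} + 2J(K_\nu)$, since a sequence of such points would contradict the lemma. Counting orbits of $2J(K_\nu)$ gives $N\rho(A_\nu) \le g$, as claimed. The set $W(F)$ reduces into the proper closed subset $\calW_\kappa$. So $\rho(W(K_\nu)) \le \eps$ for almost all $\nu$, which is the desired contradiction in the even family.

In the odd family let $t$ and $\psi$ be as in Lemma \ref{coordinates}. The functions $t$ are represented by tuples $t^{(\nu)}$ of rational functions over $K_\nu$. For almost all $\nu$ these vanish at $0$, have differentials $\omega_i$ there and are regular at every point of $2J(K_\nu)$. Now any element of $2R$ is represented by a sequence whose terms have absolute value at most $\eta$ for almost all $\nu$. This is clear in case (1). In case (2) the terms are bounded by $|2||\pi_\nu|^{-j}$ for some fixed $j$, and this is at most $\eta$ once $e_\nu \ge 2j$. It follows from (\ref{ideals}) that any sequence of points $P_\nu \in 2J(K_\nu)$ satisfies (\ref{norms}) for almost all $\nu$. Choosing $P_\nu$ to violate (\ref{norms}) whenever possible, we conclude that for almost all $\nu$ it holds on the whole of $2J(K_\nu)$.

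By Lemma \ref{logarithm}, almost all of the $f^{(\nu)}$ are conical. Let $Q \in J(F)$ be represented by points of the sets $B(f^{(\nu)})$. Since $t(2Q) = 2\psi(Q)$, the same lemma gives $|H(\psi(Q))| \le \eta\|\psi(Q)\|^r$ in almost all factors. As $\psi(Q) \in R^g$, this implies $H(\psi(Q))^2 \in 2R$. So $\red(Q)$ lies in the zero locus of $H(\psi)$, which is a proper closed subset of $\calJ_\kappa$ by Lemma \ref{coordinates}(2). By the claim, $\rho(B(f^{(\nu)})) \le \eps$ for almost all $\nu$. Thus almost all of the $f^{(\nu)}$ are $\eps$-good, a contradiction.
\end{proof}

The following proposition completes the proof of Theorem \ref{thmB}.

\begin{Proposition}
\label{limit}
For fixed $g$, the densities $\alpha(K)$ and $\beta(K)$ tend to $0$ as $[K:\Q_2] \to \infty$.
\end{Proposition}

\begin{proof}
Let $\eps > 0$. By Lemma \ref{regularmeasure}, (\ref{mubound}) and Proposition \ref{good}(1), there is $q_0$ such that for $q \ge q_0$ the regular forms have $\mu$-measure at least $1 - \eps$ and are $\eps$-good. For each $q < q_0$, Lemma \ref{charTwo} and (\ref{mubound}) provide an $s$, independent of $K$, such that the forms with $D(f^\flat) \not\equiv 0 \bmod T^s$ have $\mu$-measure at least $1 - \eps$. By Proposition \ref{good}(2) these are $\eps$-good once $e$ is large. If $m$ is large, then either $q \ge q_0$ or $e$ is large. In both cases we have a set of $\eps$-good forms which is defined by congruences and has measure at least $1 - \eps$. Hence $\alpha(K) \le 2\eps$ and $\beta(K) \le 2\eps$.
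\end{proof}

\section{Examples}
\label{Examples}
The bounds above are already small for fields of moderate degree, provided there is a large place above $2$. We illustrate this in genus $2$.

\begin{Example}
Among the everywhere locally solvable genus $2$ curves over $\Q(\zeta_{64})$, those with a rational point have upper density less than $10^{-5}$. Over $\Q(\zeta_{37})$ they have upper density less than $10^{-6}$. The same bounds hold for the curves which survive a two-cover descent.
\end{Example}

\begin{proof}
Each field has a single place above $2$, with $m = 32$ and $m = 36$, respectively. By Theorem \ref{count} and Proposition \ref{gammabound} the upper density is at most $1200\,m\,2^{-m}$.
\end{proof}

\begin{Example}
Suppose $k$ has a place above $2$ with residue field $\F_q$. Then the curves $y^2 = f(x)$ over $k$, with $f(x)$ a monic quintic, which have a rational point other than $\infty$ have upper density at most $71/q$. For $k = \Q(\zeta_{37})$ this is less than $2\cdot 10^{-9}$.
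\end{Example}

\begin{proof}
Let $K$ be the completion at this place. The forms which are not regular have $\mu$-measure at most $4/q$. Suppose $f$ is regular. Here $W = X$, and the special fiber has $q+1$ rational points, so $\rho(W(K)) \le (q+1)/q^2 \le 3/(2q)$. Hence $\alpha(K) \le 11/(2q)$.

On the kernel of reduction modulo $2$, the map $P \mapsto t(P)/2 \bmod \pi$ is a surjective homomorphism to $\F_q^2$. By (\ref{localsize}) the subgroup $2J(K)$ has index $\#J(K)[2] \le 16$ in this kernel. So $\psi$ induces a homomorphism $J(K)/2J(K) \to \F_q^2$ whose image has at least $q^2/16$ elements. Since $H = t_0$, (\ref{redB}) shows that $B(f)$ maps into a line. Therefore $\rho(B(f)) \le 16/q$ and $\beta(K) \le 20/q$. The result follows from (\ref{oddbound}). For $\Q(\zeta_{37})$ one has $q = 2^{36}$.
\end{proof}

\end{document}
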